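\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newtheorem{lem}{Lemma}[section]
\newtheorem{propn}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\D}{\delta}
\newcommand{\VE}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\KK}{\mathcal K}
\newcommand{\QQ}{\mathcal Q}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title[Singular integrals along polynomial surfaces]
{Singular integrals along polynomial surfaces near $L^1$ and the Kakeya problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a weak type estimate near $L^1$ for maximal functions, singular
integrals and strongly singular integrals along an arbitrary polynomial surface,
of any dimension and codimension. The loss over $L^1$ is a double logarithm plus
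the logarithm of the constant in the Kakeya problem. Thus the Kakeya maximal
conjecture, a proof of which has recently been announced, improves the $L\log L$
theorem of Christ and Stein for all of these operators, and a Kakeya bound with
polylogarithmic loss would give $L\log\log L$. For diagonal quadratic surfaces
of any codimension we obtain $L\log\log L$ unconditionally.
\end{abstract}
\maketitle

\setlength{\parskip}{5pt}

\section{Introduction}

Let $\gamma:\R^k\to\R^d$ be a polynomial mapping with $\gamma(0)=0$. The maximal
function and the singular Radon transform
\[
M_\gamma f(x)=\sup_{r>0}r^{-k}\int_{|t|<r}|f(x-\gamma(t))|\,dt,\qquad
\mathcal H_\gamma f(x)=\text{p.v.}\int f(x-\gamma(t))K(t)\,dt
\]
are bounded on $L^p(\R^d)$ for $1<p<\infty$; see \cite{StWa} and
\cite[Chapter XI]{BigS}. Here $K\in C^1(\R^k\setminus\{0\})$ has integral zero
over every annulus centred at the origin, and
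\begin{equation}\label{size}
|K(t)|+|t|\,|\nabla K(t)|\leq C|t|^{-k}.
\end{equation}
We shall also consider the strongly singular operators
\[
T_\gamma f(x)=\text{p.v.}\int_{|t|<1}f(x-\gamma(t))K(t)e^{i|t|^{-\beta}}dt,
\qquad\beta>0,
\]
for which only (\ref{size}) is required of $K$. For curves, operators of this
kind were studied by Chandarana \cite{Cha} and by Laghi and Lyall \cite{LL}, who
allowed an additional singularity $|t|^{-\alpha}$; see \cite{CFRW} for sharp
$L^p$ results in the plane. The order $\alpha=0$ is the critical one near $L^1$,
and at that order a weak type $L\log L$ estimate was obtained in \cite{LL}.

That estimate comes from a theorem of Christ and Stein \cite{CS}, and since 1987
their space $L\log L$ has remained the best one available for a general
polynomial surface. More is known for curved hypersurfaces. Christ \cite{Ch}
proved that the operators along the parabola map a Hardy space to weak $L^1$.
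Seeger, Tao and Wright \cite{STW} reached $L\log\log L$ for dilates of a
hypersurface whose Gaussian curvature does not vanish to infinite order, and
Cladek and Krause \cite{CK} went further for lacunary spherical means. Some loss
is unavoidable, since Hu, Shi and Zhou \cite{HSZ} have just shown that the Hilbert
transform along the parabola is not of weak type $(1,1)$.

The argument of \cite{STW} rests on a pointwise bound for the convolution of the
surface measure with its reflection. In higher codimension that convolution may
be a singular measure. In this article we replace the pointwise bound by an
argument which applies to every polynomial surface, and whose one geometric input
is the size of Kakeya sets.

Call a closed set $E\subset[0,1]\times\R^N$ a \emph{$\D$-Kakeya set} if for every
$b\in[0,1]^N$ there is an $a\in\R^N$ such that
\[
\bigl|\{s\in[0,1]: a+sb+[-\D,\D]^N\subset E_s\}\bigr|\geq1/2,
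\]
where $E_s$ is the slice of $E$ at $s$. Let $\kappa_N(\D)$ be the supremum of
$1/|E|$ over these sets. It increases as $\D$ decreases, and trivially
$\kappa_N(\D)\leq\D^{-N}$.

Let $\mathcal A$ be the set of multi-indices $\mu$ for which $t^\mu$ occurs in
$\gamma$. Put $m_l(\mu)=\mu_l-1$ if $t^\mu$ is a power of $t_l$, and
$m_l(\mu)=\mu_l$ otherwise, and let
\[
N=N(\gamma)=\max\Bigl\{1,\ \max_{1\leq l\leq k}\sum_{\mu\in\mathcal A}m_l(\mu)\Bigr\}.
\]

\begin{thm}\label{Main}
Let $\gamma$ be any nonzero polynomial mapping with $\gamma(0)=0$, and let
$\mathcal T$ be one of $M_\gamma$, $\mathcal H_\gamma$, $T_\gamma$. There is a
constant $C$ such that, for all $\sigma>0$,
\begin{equation}\label{weak}
|\{x:|\mathcal Tf(x)|>\sigma\}|\leq C\int\frac{|f|}{\sigma}\,
\omega\Bigl(\frac{|f|}{\sigma}\Bigr)dx,
\end{equation}
where
\[
\omega(u)=\log\log(e^e+u)+\log\bigl(1+\kappa_N((2+u)^{-C})\bigr).
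\]
\end{thm}

For the two singular operators (\ref{weak}) is proved uniformly for all
truncations to annuli $r<|t|<R$. It then passes to the principal value, by
Fatou's lemma, whenever this exists. The trivial bound for $\kappa_N$ gives back
$L\log L$. Better bounds give the following.

\begin{cor}\label{cases}
Let $\gamma$ and $\mathcal T$ be as above.
\begin{itemize}
\item[(i)] If the Kakeya maximal conjecture holds in all dimensions, then there
is a single function $\omega$, with $\omega(u)=o(\log u)$ as $u\to\infty$, for
which \emph{(\ref{weak})} holds for every $k$, $d$ and $\gamma$.
\item[(ii)] If $\kappa_N(\D)\leq C(\log(2/\D))^C$, then $\mathcal T$ is of weak
type $L\log\log L$.
\item[(iii)] If $\gamma(t)=\sum_{l=1}^k(t_la_l+t_l^2b_l)$ with arbitrary
$a_l,b_l\in\R^d$, then $\mathcal T$ is of weak type $L\log\log L$.
\item[(iv)] If $k=2$ and $\gamma$ is quadratic, then \emph{(\ref{weak})} holds
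with $\omega(u)=o(\log u)$.
\end{itemize}
\end{cor}

The hypothesis of (i) is a consequence of Sogge's local smoothing conjecture
(see \cite{Tao}), and a recent manuscript of OpenAI proves that conjecture in all
dimensions, according to the account in \cite{Ku}. Granting that result,
$L\log L$ is not the endpoint for any polynomial surface. We have not checked
the manuscript, and none of our proofs uses it.

We do not prove the $L\log\log L$ estimate for general $\gamma$. Part (ii) reduces
it to a bound which, to our knowledge, has been published only for $N=1$; the
known Kakeya constructions gain no more than a power of the logarithm (see
\cite{FS}). Theorem \ref{Main} and parts (iii) and (iv) are unconditional.

The proof compares short pieces of the surface in different positions. Suppose
that the average of $f$ over a large piece has a substantial high frequency part.
Then its averages over many short subpieces must be very large, and so
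concentrated on small sets. Sliding a short piece along the surface moves each
of its points along a polynomial curve. A Kakeya estimate therefore carries the
concentration back to the piece centred at the origin, which contains all the
smaller scales, and these can be discarded together.

In \S2 we make some reductions and state the two halves of this argument as
estimates at a single scale. They are proved in \S3. Theorem \ref{Main} is deduced
in \S4, and Corollary \ref{cases} in \S5.

\emph{Notation.} The letters $C$ and $c$ stand for positive constants, not
necessarily the same at each occurrence, depending only on $\gamma$, $\beta$ and
the constant in (\ref{size}). We write $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$,
and $e^{\tau\Delta}$ is the operator with multiplier $e^{-\tau|\xi|^2}$.

\section{Reductions and two estimates at a single scale}

We may replace $\gamma$ by the monomial mapping
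\[
P(t)=(t^\mu)_{\mu\in\mathcal A}.
\]
Indeed, $\gamma=\mathcal L\circ P$ with $\mathcal L$ linear. Restrict $t$ to a
bounded set, apply (\ref{weak}) for $P$ to the function
$z\mapsto f(x+\mathcal Lz)1_{|z|\leq2R}$ with $R$ large, and integrate in $x$.
This gives (\ref{weak}) for $\gamma$. From now on $d=\#\mathcal A$, and
$D_Jx=(2^{J|\mu|}x_\mu)_\mu$, so that $P(2^Jt)=D_JP(t)$.

Let $\vp(t)=|t|^{-\beta}$. We call $\nu$ a \emph{unit piece} if
\[
\nu*h(x)=\int h(x-P(t))\,a(t)e^{i\Lambda\vp(t)}dt,
\]
where $\Lambda\geq0$, the function $a$ is supported in $1/2\leq|t|\leq2$, and
$\|a\|_{C^1}\leq C$. Curvature enters only through the following standard fact.

\begin{lem}[Van der Corput]\label{VC}
Let $\psi(t)=\xi\cdot P(t)-\Lambda\vp(t)$, where $(\xi,\Lambda)\neq0$. Then
$|\widehat\nu(\xi)|\leq C(|\xi|+\Lambda)^{-c}$, and for $s>0$
\[
\bigl|\{1/2\leq|t|\leq2:|\nabla\psi(t)|\leq s(|\xi|+\Lambda)\}\bigr|\leq Cs^c.
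\]
\end{lem}

Indeed, $\psi$ is real analytic and nonconstant near each $t\neq0$. By compactness,
at each point of the annulus some derivative of $\psi$, of order between $1$ and
$C$, has size at least $c(|\xi|+\Lambda)$. The two estimates then follow from
\cite[Chapter VIII, \S2.2]{BigS} and its sublevel set version \cite{CCW}.

A smooth radial dyadic partition of unity reduces Theorem \ref{Main} to estimates
for
\begin{equation}\label{model}
\sum_J\nu_J*f\qquad\text{and}\qquad\sup_J\nu_J*f,
\end{equation}
uniformly over finite sets of integers $J$, where $\nu_J$ is the image under $D_J$
of a unit piece with data $a_J,\Lambda_J$. (Sharp and smooth truncations differ by
at most $CM_Pf$.) In the supremum, $a_J=a\geq0$ and $\Lambda_J=0$, and the operator
is bounded on $L^2$. In the sum, either $\Lambda_J=0$ and $\int a_J=0$, or else
$\Lambda_J=2^{-\beta J}$ and $J\leq1$. In both cases Lemma \ref{VC} gives
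\begin{equation}\label{L2}
\sum_J|\widehat{\nu_J}(\xi)|\leq C\quad\text{for all }\xi\in\R^d.
\end{equation}

We next introduce the averages over short pieces. Fix a probability density
$\chi$ on $\R^k$ which is the square of a smooth function supported in
$|u|\leq1/8$. Thus $|\nabla\chi|^2\leq C\chi$. Given $0<\VE\leq1/2$ and
$0<\tau_0\leq1$, put
\[
g_t[h](x)=\int(e^{\tau_0\Delta}h)(x-P(t+\VE u))\,\chi(u)\,du.
\]
The first estimate says that the high frequencies of $\nu*h$ are small, except
for a part controlled by the large values of these averages.

\begin{propn}[Smoothing]\label{smooth}
Let $\nu$ be a unit piece, let $\tau_0\leq\tau_1\leq\VE^4$ be powers of two, let
$0\leq h\in L^1$, and let $A>0$. Then
$\nu*(e^{\tau_0\Delta}-e^{\tau_1\Delta})h=b+v$, where
\begin{gather}
\|b\|_1\leq C\VE\|h\|_1+C\int_{[-2,2]^k}\bigl\|(g_t[h]-A)_+\bigr\|_1\,dt,\label{bbound}\\
\int|\widehat v(\xi)|^2\bigl(|\xi|^{-2}+1+\VE\tau_0|\xi|^2\bigr)d\xi
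\leq C\VE^{c}A\log^2(2/\tau_0)\,\|h\|_1.\label{vbound}
\end{gather}
\end{propn}

To measure the last term in (\ref{bbound}), choose $t,u,z$ independently at
random, with $t$ uniform in $[-2,2]^k$, with $u$ of density $\chi$, and with $z$
distributed according to the kernel of $e^{\tau_0\Delta}$. Let
\begin{equation}\label{pdef}
p(y)=\Prob\{g_t[h](y+z+P(t+\VE u))>A\}.
\end{equation}
If $0\leq h'\leq h$, then $(g_t[h']-A)_+\leq g_t[h']\,1_{\{g_t[h]>A\}}$, and so
\begin{equation}\label{excess}
\int_{[-2,2]^k}\bigl\|(g_t[h']-A)_+\bigr\|_1\,dt\leq4^k\int h'(y)p(y)\,dy.
\end{equation}
The second estimate disposes of the points where $p$ is large. With $c_0$ a
sufficiently small constant, write
\[
\KK(\D)=(2+\kappa_N(c_0\D))\log(2/\D),\qquad0<\D\leq1/2.
\]

\begin{propn}[Covering]\label{cover}
Let $n\geq1$, $0\leq h\leq2^n$, $A\geq2$ and $0<\lm\leq1$. There is a measurable
set $\Omega$ such that
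\[
y+P(t)\in\Omega\quad\text{whenever}\quad p(y)>\lm\ \text{ and }\ |t|\leq\VE,
\]
and
\[
|\Omega|\leq\KK\bigl(c2^{-n}\tau_0^{1/2}\bigr)^{C(1+\log(1/\lm))}A^{-1}\|h\|_1.
\]
\end{propn}

\section{The proofs of Propositions \ref{smooth} and \ref{cover}}

For the first proposition we truncate along the heat flow. The model is Gundy's
decomposition of a martingale \cite{Gu}.

\begin{proof}[Proof of Proposition \ref{smooth}]
Let $h_\tau=e^{\tau\Delta}h$. An extra variable $\theta\in\R/2\pi\Z$ turns the
oscillating averages into positive ones. For $1/2\leq|t|\leq2$ define
\[
G_{t,\tau}(x,\theta)=\int h_\tau(x-P(t+\VE u))
\bigl(2+\cos(\theta-\Lambda\vp(t+\VE u))\bigr)\chi(u)\,du,
\]
and let $U_{t,\tau}=\min\{G_{t,\tau},3A\}$. Since
$\pi^{-1}\int(2+\cos(\theta-\theta'))e^{i\theta}d\theta=e^{i\theta'}$ and $a$ is
Lipschitz,
\begin{equation}\label{rep}
\Bigl\|\nu*h_\tau-\frac1\pi\iint a(t)G_{t,\tau}(\cdot,\theta)e^{i\theta}d\theta\,dt\Bigr\|_1
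\leq C\VE\|h\|_1.
\end{equation}

Fix $t$ and $\theta$ and omit them from the notation. Let $\tau$ run over the
powers of two in $[\tau_0,\tau_1)$. Since $e^{\tau\Delta}G_\tau=G_{2\tau}$, the
functions $r_\tau=U_{2\tau}-e^{\tau\Delta}U_\tau$ are nonnegative. We have
\begin{equation}\label{tele}
G_{\tau_0}-G_{\tau_1}-\sum_\tau(I-e^{\tau\Delta})U_\tau
=(G_{\tau_0}-U_{\tau_0})-\Bigl(G_{\tau_1}-U_{\tau_1}+\sum_\tau r_\tau\Bigr).
\end{equation}
The left side has integral zero in $x$, and both brackets on the right are
nonnegative. Hence the $L^1$ norm of (\ref{tele}) is at most
\[
2\|(G_{\tau_0}-3A)_+\|_1\leq6\|(g_t[h]-A)_+\|_1.
\]
Together with (\ref{rep}), this proves (\ref{bbound}) if we take
$v=\sum_\tau v_\tau$, where
\[
v_\tau=(I-e^{\tau\Delta})\int a(t)w_{t,\tau}\,dt,\qquad
w_{t,\tau}=\frac1\pi\int U_{t,\tau}(\cdot,\theta)e^{i\theta}d\theta.
\]

To estimate $v_\tau$ we show that $U_{t,\tau}$ varies slowly along the constant
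vector fields
\[
X_l=\partial_lP(t)\cdot\nabla_x+\Lambda\,\partial_l\vp(t)\,\partial_\theta,
\qquad1\leq l\leq k.
\]
Write $G_{t,\tau}=\int F\chi\,du$. By the chain rule,
\[
|X_lF+\VE^{-1}\partial_{u_l}F|\leq C\VE\bigl(|\nabla h_\tau|+\Lambda h_\tau\bigr),
\]
where $h_\tau$ is evaluated at $x-P(t+\VE u)$. We integrate by parts in $u$ and
apply the Cauchy--Schwarz inequality, noting that
$\int h_\tau\chi\,du\leq G_{t,\tau}$. This gives
\[
|X_lG_{t,\tau}|^2\leq CG_{t,\tau}\int_{|u|\leq1/8}
\Bigl((\VE^{-2}+\VE^2\Lambda^2)h_\tau+\VE^2\frac{|\nabla h_\tau|^2}{h_\tau}\Bigr)du.
\]
In the same way
$|\nabla_xG_{t,\tau}|^2\leq CG_{t,\tau}\int(|\nabla h_\tau|^2/h_\tau)\chi\,du$.
The Cauchy--Schwarz inequality applied to the heat kernel also gives
$\int|\nabla h_\tau|^2/h_\tau\leq C\tau^{-1}\|h\|_1$.

The derivatives of $U_{t,\tau}$ equal those of $G_{t,\tau}$ where $G_{t,\tau}<3A$,
and vanish almost everywhere else. Put $B=\VE(\tau^{-1/2}+\Lambda)$, and note that
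$\VE^{-1}\leq B$ because $\tau\leq\VE^4$. We obtain
\[
\iint\Bigl(U_{t,\tau}^2+\tau|\nabla_xU_{t,\tau}|^2
+B^{-2}\sum_l|X_lU_{t,\tau}|^2\Bigr)dx\,d\theta\leq CA\|h\|_1.
\]
By Plancherel's theorem, with $\psi$ as in Lemma \ref{VC},
\begin{equation}\label{energy}
\int\bigl(1+\tau|\xi|^2+B^{-2}|\nabla\psi(t)|^2\bigr)
|\widehat{w_{t,\tau}}(\xi)|^2d\xi\leq CA\|h\|_1.
\end{equation}

Now insert $v_\tau$ in the left side of (\ref{vbound}). By (\ref{energy}), the
weight $\VE\tau_0|\xi|^2$ contributes at most $C\VE A\|h\|_1$. The remaining weight
contributes no more on the region $\tau|\xi|^2\leq\VE$, since there
$(|\xi|^{-2}+1)(1-e^{-\tau|\xi|^2})^2\leq2\VE$.

On the region $\tau|\xi|^2>\VE$ we have $|\xi|\geq1$ and
$B\leq\VE^{1/2}(|\xi|+\Lambda)$. Lemma \ref{VC}, with $s=\VE^{1/4}$, shows that
\[
\int|a(t)|^2\bigl(1+B^{-2}|\nabla\psi(t)|^2\bigr)^{-1}dt\leq C\VE^c.
\]
By the Cauchy--Schwarz inequality in $t$ and (\ref{energy}), this region
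contributes at most $C\VE^cA\|h\|_1$. There are at most $C\log(2/\tau_0)$ values of
$\tau$, and (\ref{vbound}) follows.
\end{proof}

The second proposition rests on a quantitative form, for polynomial curves, of
the line segment extension property introduced by Keleti \cite{Ke}. We derive it
from the Kakeya constant using random translations, a projective change of
variable as in \cite{Tao}, and the lifting of polynomial curves to lines found in
Nadjimzadah \cite{Na}.

A \emph{cell} is a half-open cube of the grid $\D\Z^d$, and $[x]$ is the cell
containing $x$. Let $Q=[-1,1]^d$ and $\eta=10^{-3}$. Fix integers
$m_1,\dots,m_d\geq0$ with $\sum m_l\leq N$. A polynomial curve $q:\R\to\R^d$ will
be called \emph{admissible} if $\deg q_l\leq m_l$ for each $l$ and $|q'|\leq1$ on
$[-1,2]$.

\begin{lem}\label{dense}
Let $\QQ$ be a family of admissible curves, and let $E\subset[0,1]\times\R^d$ be
closed. Suppose that for each $q\in\QQ$ we have $q(s)+\D Q\subset E_s$ for all
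$s\in[0,1]$ outside a set of measure at most $\eta$. Then, for every $s_0\in[-1,2]$,
\[
\#\{[q(s_0)]:q\in\QQ\}\leq C\KK(\D)\,\D^{-d}|E|.
\]
\end{lem}

\begin{proof}
Sort the curves by the cell containing their constant coordinates, namely those
with $m_l=0$, and by the unit cube containing the other coordinates of $q(0)$.
For each class retain the part of $E$ which lies over that cell and within a
bounded distance of that cube. These parts have bounded overlap. The slice of
such a part over any point of the cell satisfies the hypothesis in the remaining
coordinates, and we choose a slice of at most average measure. If no coordinates
remain the conclusion is trivial. Otherwise, after a translation, we may assume
that all $m_l\geq1$ and that the coefficients of the curves are bounded.

First we send $s_0$ to infinity. One of the intervals $[0,1/4]$ and $[3/4,1]$, call
it $I$, satisfies $1/4\leq|s-s_0|\leq2$ throughout. The map $\rho=1/(s-s_0)$ takes
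$I$ to an interval $[\rho_0,\rho_0+\ell]$, with $1/4\leq|d\rho/ds|\leq16$. Put
$r=(\rho-\rho_0)/\ell$ and
\[
\widetilde q_l(r)=(\rho/\ell)^{m_l}q_l(s_0+1/\rho).
\]
This is a polynomial in $r$ of degree at most $m_l$, with bounded coefficients,
and its coefficient of $r^{m_l}$ is $q_l(s_0)$. The same change of variables takes
the part of $E$ over $I$ to a set $E'$ with $|E'|\leq C|E|$. Since
$64\cdot4\eta<1/2$, we have $\widetilde q(r)+c\D Q\subset E'_r$ for at least half
of the $r\in[0,1]$.

Next we fill out the set of top coefficients. Let $V=\{q(s_0):q\in\QQ\}$, and let
$M$ be the number of cells meeting $V$. The bounded set $V+(c\D/4)Q$ has measure
comparable to $M\D^d$. Choose $R\leq C\log(2/\D)/(M\D^d)$ independent random
vectors $z$ in a large fixed cube. With positive probability the corresponding
translates of this set cover a $c\D/4$-net of $[0,1]^d$. For such a choice, let
$E''$ be the union of the images of $E'$ under the $R$ shears
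$(r,x)\mapsto(r,(x_l+z_lr^{m_l})_l)$. Then $|E''|\leq CR|E|$. Moreover, for every
$b\in[0,1]^d$ there are polynomials
\[
p_l(r)=b_lr^{m_l}+\sum_{0\leq i<m_l}p_{l,i}r^i,\qquad|p_{l,i}|\leq C,
\]
such that $p(r)+(c\D/2)Q\subset E''_r$ for at least half of the $r\in[0,1]$.

Finally we lift to lines. Let $N'=\sum m_l$. For
$X=(X_{l,i})_{0\leq i<m_l}\in\R^{N'}$ put $\pi_r(X)=(\sum_iX_{l,i}r^i)_l$, and let
\[
F=\{(r,X)\in[0,1]\times\R^{N'}:|X|\leq C,\ \pi_r(X)\in E''_r\}.
\]
Integrating first in the variables $X_{l,0}$ shows that $|F|\leq C|E''|$. Given
$Y\in[0,1]^{N'}$, choose $p$ as above with $b_l=Y_{l,m_l-1}$, and put
$X_{l,i}=p_{l,i}-Y_{l,i-1}$, where $Y_{l,-1}=0$. Then $\pi_r(X+rY)=p(r)$. Therefore
$F\times[-1,2]^{N-N'}$ is a $c_0\D$-Kakeya set, and
$1\leq C\kappa_N(c_0\D)R|E|$. This is the required bound for $M$.
\end{proof}

We need the same conclusion for small densities and for several parameters. Let
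$\D\leq1/2$ be a power of two, and let $\T=\D\Z\cap[0,1)$.

\begin{lem}\label{sparse}
Let $\QQ$ be a family of polynomial maps $q:\R^k\to\R^d$ which are admissible in
each variable when the others are fixed in $[0,1]$; the integers $m_1,\dots,m_d$
may depend on the variable. Let $Z_t$, $t\in\T^k$, be sets of cells. Suppose that
each $q\in\QQ$ satisfies $[q(t)]\in Z_t$ for a proportion at least $\lm$ of the
$t\in\T^k$. Then, for every $t_0\in\T^k$,
\[
\#\{[q(t_0)]:q\in\QQ\}\leq\KK(\D)^{C(1+\log(1/\lm))}\,\D^k\sum_{t\in\T^k}\#Z_t.
\]
\end{lem}

\begin{proof}
Let $k=1$ first. Let $V_q$ be the union of the intervals $[s,s+\D)$, $s\in\T$, for
which $[q(s)]\in Z_s$. For a dyadic interval $I\subset[0,1)$ with $|I|\geq\D$, let
$\QQ_I$ consist of those $q$ with $|V_q\cap I|>(1-\eta)|I|$. We rescale $I$ to unit
length and apply Lemma \ref{dense}, taking for $E$ over $[s,s+\D]$ the closed
$2\D$-neighbourhood, in the maximum norm, of the cells of $Z_s$. This gives
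\begin{equation}\label{local}
\#\{[q(s_0)]:q\in\QQ_I\}\leq C\KK(\D)\frac{\D}{|I|}\sum_{s\in I\cap\T}\#Z_s
\qquad\text{for }s_0\in3I.
\end{equation}
For $s\in\T$ let $Z_s'$ be the set of all $[q(s)]$ such that $q\in\QQ_I$ and
$s\in3I$ for some $I$. Summing (\ref{local}) over $s_0$ and $I$, we find
\[
\sum_s\#Z'_s\leq C\KK(\D)\log(2/\D)\sum_s\#Z_s\leq\KK(\D)^C\sum_s\#Z_s.
\]

Define $V_q'$ from $Z'$ as $V_q$ was defined from $Z$. If $q\in\QQ_{[0,1)}$, then
$V_q'=[0,1)$. Otherwise, the maximal intervals $I$ with $q\in\QQ_I$ cover $V_q$,
their parents lie in $V_q'$, and $V_q$ has density at most $1-\eta$ in each parent.
Passing to the maximal parents, which are disjoint, we get
$|V_q'|\geq|V_q|/(1-\eta)$. After $C(1+\log(1/\lm))$ repetitions every $V_q$ has
become $[0,1)$, and (\ref{local}) with $I=[0,1)$ completes the case $k=1$.

For $k>1$ write $t=(t',s)$ and $t_0=(t_0',s_0)$. Let $\QQ_{t'}$ consist of the $q$
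with $[q(t',s)]\in Z_{(t',s)}$ for a proportion at least $\lm/2$ of the $s$. Each
$q$ belongs to $\QQ_{t'}$ for a proportion at least $\lm/2$ of the $t'$. The case
$k=1$ bounds the size of
\[
\widetilde Z_{t'}=\{[q(t',s_0)]:q\in\QQ_{t'}\}.
\]
We conclude by induction, applied to the maps $q(\cdot,s_0)$ and the sets
$\widetilde Z_{t'}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cover}]
Call a triple $(y,u,z)$, with $|u|\leq1/8$, \emph{heavy} if the event in
(\ref{pdef}) occurs for a proportion at least $\lm/2$ of the $t\in[-2,2]^k$. If
$p(y)>\lm$, then $(y,u,z)$ is heavy with probability at least $\lm/2$. To each heavy
triple we attach the polynomial
\[
q(t)=y+z+P(t+\VE u)-P(t).
\]
Its coordinate $\mu$ has degree at most $m_l(\mu)$ in $t_l$, and its first
derivatives are bounded on $[-6,6]^k$, uniformly in the triple. After identifying
$[-2,2]^k$ with $[0,1]^k$ and dilating $\R^d$ by a constant, these maps are
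admissible in each variable. This is the reason for the definition of $N(\gamma)$.

The function $(t,x)\mapsto g_t[h](x+P(t))$ has Lipschitz constant at most
$C2^n\tau_0^{-1/2}$. Take $\D$ to be a power of two comparable to a small multiple
of $2^{-n}\tau_0^{1/2}$. For a grid point $t$, let $Z_t$ be the set of cells on which
this function exceeds $A/2$ throughout. Then $\#Z_t\leq C\D^{-d}A^{-1}\|h\|_1$, and
each of our maps satisfies $[q(t)]\in Z_t$ at a proportion at least $\lm/2$ of the
grid points.

Apply Lemma \ref{sparse} at the grid point nearest to a given $t\in[-2,2]^k$,
enlarge the resulting cells by a constant factor, and translate them by $P(t)$.
We obtain sets $E_t^*$, depending measurably on $t$, with
\[
|E_t^*|\leq\KK(\D)^{C(1+\log(1/\lm))}A^{-1}\|h\|_1,
\]
such that $y+z+P(t+\VE u)\in E_t^*$ for every heavy triple and \emph{every} $t$. Put
\[
\Theta(x)=\VE^{-k}\int_{|t|\leq2\VE}\Prob_z\{x+z\in E^*_t\}\,dt,
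\]
so that $\|\Theta\|_1\leq C\sup_t|E_t^*|$. If $p(y)>\lm$ and $|t_1|\leq\VE$, the
substitution $t=t_1-\VE u$ gives
\[
\Theta(y+P(t_1))\geq\int_{|u|\leq1/8}\Prob_z\{(y,u,z)\text{ is heavy}\}\,du\geq c\lm.
\]
The set $\Omega=\{\Theta\geq c\lm\}$ has the required properties, by Chebyshev's
inequality.
\end{proof}

\section{Estimates near $L^1$}

We now prove Theorem \ref{Main} for the operators (\ref{model}). As in \cite{Ch} and
\cite{STW}, a Calder\'on--Zygmund decomposition is followed by a second stopping
time, and the scales below it are placed in an exceptional set. Here the second
stopping time is defined by the functions (\ref{pdef}).

We may assume that $\sigma=1$, and that $f$ is nonnegative, bounded and compactly
supported. Write $f=f_0+\sum_nf_n$, where $n$ runs over $1,2,4,8,\dots$ and
\[
f_0=f1_{\{f\leq1\}},\qquad f_1=f1_{\{1<f\leq2\}},\qquad
f_n=f1_{\{2^{n/2}<f\leq2^n\}}\quad(n\geq2).
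\]
The boxes of generation $j$ are the sets $D_j(z+[0,1)^d)$, $z\in\Z^d$. Select the
maximal boxes on which the mean of $f$ exceeds $1$. They cover almost all of
$\{f>1\}$, and the mean of $f$ on each is at most $C$. Let $j_0(y)$ be the generation
of the selected box containing $y$, or $+\infty$ if there is none. The union
$\Omega_0$ of fixed dilates of these boxes has measure at most $C\|f\|_1$, and it
contains $y+P(t)$ whenever $j_0(y)<\infty$ and $|t|\leq2^{j_0(y)+1}$.

Let $e^{\tau\Delta_J}$ have multiplier $e^{-\tau|D_J\xi|^2}$, and put
$S_j=e^{\Delta_j}$. The mean of $f1_{\{j_0\leq j\}}$ on every box of generation $j$
is at most $C$. Hence
\begin{equation}\label{bounded}
e^{\tau\Delta_J}\bigl(f1_{\{j_0\leq j\}}\bigr)\leq C
\qquad\text{if }J\geq j\text{ and }\tau^{1/2}\geq2^{j-J}.
\end{equation}

\subsection*{Choice of parameters}
Fix $0<c_1\leq1$ which serves as the exponent $c$ in both Lemma \ref{VC} and
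(\ref{vbound}), and fix an integer $C_1\geq4/c_1$. For each $n$ put
\[
\tau_0=2^{-C_1n},\qquad L_n=\log\KK\bigl(c2^{-n}\tau_0^{1/2}\bigr),
\]
with $c$ as in Proposition \ref{cover}. Then $L_n\geq\max\{1,\log n\}$, and
$L_n\leq C\omega(f)$ wherever $f_n\neq0$. It is therefore enough to bound the level
sets of (\ref{model}) by $C\|f\|_1+C\sum_nL_n\|f_n\|_1$.

For integers $i$ in the range
\begin{equation}\label{range}
C_0L_n\leq i\leq C_1n,
\end{equation}
which may be empty, let
\[
\VE_i=2^{-i/4},\qquad A_i=\VE_i^{-c_1/2},\qquad\lm_{n,i}=e^{-c_2i/L_n}.
\]
We first take $c_2$ small and then $C_0$ large. In this way we arrange that, for
these parameters, Proposition \ref{cover} gives $|\Omega|\leq A_i^{-1/2}\|h\|_1$.
We also arrange that $i\geq4$, that $A_i$ exceeds both $2$ and the constant in
(\ref{bounded}), and that
\begin{equation}\label{tail}
\sum_{i\geq C_0L_n}2^{-c_1i/16}\leq Cn^{-3}.
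\end{equation}
Note that $2^{-c_1i/16}=A_i^{-1/2}$.

\subsection*{The stopping time}
Let $h_{n,j}=f_n1_{\{j-C_1n<j_0\leq j\}}$, so that
$\sum_j\|h_{n,j}\|_1=C_1n\|f_n\|_1$. For $i$ in (\ref{range}), apply (\ref{pdef}) and
Proposition \ref{cover} to $h_{n,j}\circ D_{j+i}$ with the parameters above, and
scale back. We obtain a function $p_{n,j,i}$ and a set $\Omega_{n,j,i}$ with
$|\Omega_{n,j,i}|\leq A_i^{-1/2}\|h_{n,j}\|_1$. Since $2^{j+i}\VE_i\geq2^{j+2}$,
\begin{equation}\label{capture}
y+P(t)\in\Omega_{n,j,i}\qquad\text{if }p_{n,j,i}(y)>\lm_{n,i}\text{ and }|t|\leq2^{j+2}.
\end{equation}
Let $\Omega$ be the union of $\Omega_0$ and all of these sets. By (\ref{tail}),
$|\Omega|\leq C\|f\|_1$.

If $f_n(y)\neq0$, let $j(y)$ be the least integer $j$ with
$j_0(y)\leq j<j_0(y)+C_1n$ such that
\[
p_{n,j,i}(y)\leq\lm_{n,i}\quad\text{for all $i$ in (\ref{range})}.
\]
If there is no such $j$, let $j(y)=j_0(y)+C_1n$. Put $f_{n,j}=f_n1_{\{j(\cdot)=j\}}$
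and $f^j=\sum_nf_{n,j}$. This stopping time has two properties.

First, $y+P(t)\in\Omega$ for all $|t|\leq2^{j(y)+1}$. When $j(y)=j_0(y)$ this is a
property of $\Omega_0$, and otherwise it is (\ref{capture}) with $j=j(y)-1$. Thus
\begin{equation}\label{support}
\nu_J*f^j=0\quad\text{outside }\Omega,\qquad\text{for all }J\leq j.
\end{equation}

Second, let $i$ lie in (\ref{range}), and let $g_t$ denote the short averages with
parameters $\VE_i,\tau_0$, rescaled by $D_{j+i}$. Split $f_{n,j}=f'+f''$, where
$f''$ is the part on which $j_0=j-C_1n$. By (\ref{bounded}), $g_t[f'']\leq A_i$. We
also have $f'\leq h_{n,j}$, and $p_{n,j,i}\leq\lm_{n,i}$ wherever $f'\neq0$. So
(\ref{excess}) gives
\begin{equation}\label{light}
\int_{[-2,2]^k}\bigl\|(g_t[f_{n,j}]-2A_i)_+\bigr\|_1\,dt\leq C\lm_{n,i}\|f_{n,j}\|_1.
\end{equation}

\subsection*{The good function}
Let $F=f_0+\sum_jS_jf^j$. If $j'\leq j$, the kernel of $S_jS_{j'}$ is at most a
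constant times that of $e^{2\Delta_j}$. Also
$\sum_{j'\leq j}f^{j'}\leq f1_{\{j_0\leq j\}}$. By (\ref{bounded}),
\[
\Bigl\|\sum_jS_jf^j\Bigr\|_2^2\leq
2\sum_j\Bigl\langle f^j,\sum_{j'\leq j}S_jS_{j'}f^{j'}\Bigr\rangle\leq C\|f\|_1.
\]
Hence $\|F\|_2^2\leq C\|f\|_1$. By (\ref{support}) we have, outside $\Omega$,
\begin{equation}\label{split}
\nu_J*f=\nu_J*F-\sum_{j\geq J}\nu_J*S_jf^j+\sum_n\sum_{i\geq1}R_{n,i,J},
\end{equation}
where $R_{n,i,J}=(I-S_{J-i})(\nu_J*f_{n,J-i})$.

\begin{lem}\label{remainder}
We can write $\sum_{n,i}R_{n,i,J}=b_J+v_J$ in such a way that
\[
\sum_J\|b_J\|_1\leq C\sum_nL_n\|f_n\|_1
\qquad\text{and}\qquad\Bigl\|\sum_J\pm v_J\Bigr\|_2^2\leq C\|f\|_1
\]
for every choice of signs.
\end{lem}

\begin{proof}
The terms with $i<C_0L_n$ go into $b_J$, since
$\sum_J\|R_{n,i,J}\|_1\leq C\|f_n\|_1$ for each $i$. For each remaining pair $(n,i)$
we shall find a contribution to $\|\sum_J\pm v_J\|_2$ of at most
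\begin{equation}\label{goal}
Cn^{3/2}2^{-c_1i/16}\|f_n\|_1^{1/2}.
\end{equation}
By (\ref{tail}), these bounds sum to at most $C\|f\|_1^{1/2}$. We use repeatedly that
$|D_{J+1}\xi|\geq2|D_J\xi|$ and that $\sum_j\|f_{n,j}\|_2^2\leq2^n\|f_n\|_1$.

If $i>C_1n$, the whole term goes into $v_J$, as in \cite{CS}. The multiplier of
$(I-S_{J-i})(\nu_J*\cdot)$ is at most $C\min\{|D_J\xi|^{-c_1},2^{-2i}|D_J\xi|^2\}$,
and the sum over $J$ of its squares is at most $C2^{-c_1i}$. By Plancherel's theorem
and the Cauchy--Schwarz inequality in $J$,
\[
\Bigl\|\sum_J\pm R_{n,i,J}\Bigr\|_2^2\leq C2^{n-c_1i}\|f_n\|_1\leq C2^{-c_1i/2}\|f_n\|_1.
\]

There remains the range (\ref{range}). Put $\tau_1=\VE_i^4=2^{-i}$, and split
$R_{n,i,J}$ into three parts by means of
\[
I=e^{\tau_1\Delta_J}+(I-e^{\tau_0\Delta_J})+(e^{\tau_0\Delta_J}-e^{\tau_1\Delta_J}).
\]
The first part goes into $b_J$. By the mean value theorem, the kernel of
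$(I-S_{J-i})e^{\tau_1\Delta_J}$ has $L^1$ norm at most
$C2^{-i}\tau_1^{-1/2}=C2^{-i/2}$, and this is summable in $i$.

The second part goes into $v_J$. Its multiplier is at most
$C\min\{|D_J\xi|^{-c_1},\tau_0|D_J\xi|^2\}$. As above, the square of its
contribution is at most
\[
C\tau_0^{c_1/2}2^n\|f_n\|_1\leq C2^{-c_1i/4}\|f_n\|_1.
\]

For the third part we apply Proposition \ref{smooth}, rescaled by $D_J$, to
$h=f_{n,J-i}$ with $A=2A_i$. We then apply $I-S_{J-i}$, which is bounded on $L^1$ and
has a bounded multiplier. By (\ref{bbound}) and (\ref{light}), the resulting
functions $b$ satisfy
\[
\sum_i\sum_J\|b\|_1\leq C\sum_i(\VE_i+\lm_{n,i})\|f_n\|_1\leq CL_n\|f_n\|_1.
\]
If $W(\xi)=|\xi|^{-2}+1+\VE_i\tau_0|\xi|^2$, then $\sum_JW(D_J\xi)^{-1}\leq Cn$. By
(\ref{vbound}), the resulting functions $v$ therefore satisfy
\[
\Bigl\|\sum_J\pm v\Bigr\|_2^2\leq Cn\sum_J\int|\widehat v(\xi)|^2W(D_J\xi)\,d\xi
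\leq Cn^3\VE_i^{c_1}A_i\|f_n\|_1.
\]
Since $\VE_i^{c_1}A_i=2^{-c_1i/8}$, this is (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
For the singular operators, sum (\ref{split}) over $J$. By (\ref{L2}),
$\|\sum_J\nu_J*F\|_2^2\leq C\|f\|_1$. For $J\leq j$ the mean value theorem gives
\[
\|\nu_J*S_jf^j\|_1\leq C\bigl(2^{J-j}+|\widehat{\nu_J}(0)|\bigr)\|f^j\|_1,
\]
and by (\ref{L2}) the sum of these terms is at most $C\|f\|_1$. The theorem now
follows from Lemma \ref{remainder}, Chebyshev's inequality and the bound for
$|\Omega|$.

For the maximal function the measures $\nu_J$ are positive, so the middle term of
(\ref{split}) may be dropped. Outside $\Omega$,
\[
\sup_J\nu_J*f\leq\sup_J\nu_J*F+\sum_J|b_J|+\Bigl(\sum_J|v_J|^2\Bigr)^{1/2}.
\]
The first term is controlled by the $L^2$ boundedness of $M_P$. Averaging over the
signs in Lemma \ref{remainder} gives $\sum_J\|v_J\|_2^2\leq C\|f\|_1$, and we
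conclude as before.
\end{proof}

\section{Estimates for the Kakeya constant}

It remains to prove Corollary \ref{cases}. Part (ii) is immediate from Theorem
\ref{Main}. For the other parts, note that a $\D$-Kakeya set $E$ occupies a fixed
proportion of some tube of unit length and radius $\D$ in each direction of a fixed
cap of the sphere in $\R^{N+1}$.

The Kakeya maximal conjecture in $\R^{N+1}$ states that the supremum of the averages
over such tubes, as a function of the direction, defines an operator from
$L^{N+1}(\R^{N+1})$ to $L^{N+1}(S^N)$ of norm at most $C_\epsilon\D^{-\epsilon}$, for
every $\epsilon>0$. Applied to $1_E$, it gives
$\kappa_N(\D)\leq C_\epsilon\D^{-\epsilon}$ for every $\epsilon>0$. The function
$\omega$ of Theorem \ref{Main} is then $o(\log u)$. As $N$ and $C$ run over the
positive integers we obtain countably many such functions. A diagonal argument
gives one function which is $o(\log u)$ and dominates each of them up to a
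constant. This proves (i).

In part (iii) the only monomials are $t_l$ and $t_l^2$, so $N=1$, whatever the values
of $k$ and $d$. Here $\kappa_1(\D)\leq C\log(2/\D)$ by C\'ordoba's argument
\cite{Co}. Indeed, choose a tube for each slope in $\D\Z\cap[0,1]$. Two tubes whose
slopes differ by $j\D$ meet in measure at most $C\D/(1+j)$, and the bound follows from the Cauchy--Schwarz inequality.

In part (iv) we have $N\leq2$. Wang and Zahl \cite{WZ} proved the following: if
$\mathcal F$ is a family of $\D$-tubes in the unit ball of $\R^3$ with
$\D$-separated directions, and $Y(T)\subset T$ satisfies $|Y(T)|\geq\lm|T|$, then
\[
\Bigl|\bigcup_{T\in\mathcal F}Y(T)\Bigr|\geq
c_\epsilon\D^\epsilon\lm^{C_\epsilon}\sum_{T\in\mathcal F}|T|
\qquad\text{for every }\epsilon>0.
\]
We take $Y(T)=T\cap E$, sort the tubes by position into boundedly overlapping balls
of bounded radius, and sum this estimate over the balls. The result is
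$\kappa_2(\D)\leq C_\epsilon\D^{-\epsilon}$, and (iv) follows.\qed

\end{document}
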